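\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\sym}{\mathrm{sym}}
\newcommand{\curl}{\mathrm{curl}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[The Monge-Amp\`ere system by a fixed point argument]
{The Monge-Amp\`ere system: flexibility in arbitrary dimension and
codimension by a fixed point argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lewicka's theorem on the Von K\'arm\'an system,
the weak form of the Monge-Amp\`ere system in dimension $d$ and
codimension $k$: for data of class $\cC^{0,\beta}$ and any
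$\alpha<\min\{\frac{\beta}{2},\frac{1}{1+d(d+1)/k}\}$, every strict
subsolution is a uniform limit of $\cC^{1,\alpha}$ solutions.

The proof has no ``stage'' and no Nash-Kuiper induction. We write down one
lacunary series of corrugations, whose amplitudes are explicit functions of
an unknown matrix field, and determine that field by Schauder's fixed point
theorem. The argument also reaches the borderline exponent $\alpha=\beta/2$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Von K\'arm\'an system. A matrix field
$A:\omega\to\R^{d\times d}_\sym$ is prescribed on a domain
$\omega\subset\R^d$, and the unknowns $v,w$ are to satisfy:
\begin{equation*}\tag{VK}\label{VK}
\begin{split}
& v:\omega\to\R^k,\quad w:\omega\to\R^d,\\
& \cQ(v,w)\doteq\frac12(\nabla v)^T\nabla v+\sym\nabla w=A\quad\mbox{ in }\;\omega.
\end{split}
\end{equation*}
Eliminating $w$ leads to the Monge-Amp\`ere system of \cite{Lew}, of which
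(\ref{VK}) is the weak form:
\begin{equation*}\tag{MA}\label{MA}
\big[\langle\partial_i\partial_sv,\partial_j\partial_tv\rangle-
\langle\partial_i\partial_tv,\partial_j\partial_sv\rangle\big]_{i,j,s,t:1\ldots d}
=f\quad\mbox{ in }\;\omega.
\end{equation*}
Here $f$ is a linear expression in the second derivatives of $A$. For $d=2$,
$k=1$ one recovers the equation $\det\nabla^2v=-\curl\,\curl\,A$. The system
(\ref{VK}) is also the small slope limit of the isometric immersion problem:
\begin{equation*}\tag{II}\label{II}
(\nabla u)^T\nabla u=g\quad\mbox{ for }\; u:\omega\to\R^{d+k}.
\end{equation*}

\medskip

\noindent Flexibility of (\ref{II}) was discovered by Nash \cite{Nash} and
Kuiper \cite{Kuiper} in the class $\cC^1$. Its H\"older versions include
that of K\"all\'en \cite{Kallen} in large codimension, and that of Conti, De
Lellis and Sz\'ekelyhidi \cite{CDS} in codimension one. Lewicka and Pakzad
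\cite{LP} carried the method over to (\ref{VK}) with $d=2$, $k=1$. Lewicka
\cite{Lew} then treated all $d$ and $k$, up to the exponent
$\frac{1}{1+2d_*/k}$, where $d_*=d(d+1)/2$. Larger exponents are now known in
particular ranges of $(d,k)$, see \cite{CS, CHI, IL, CHIL}. The construction of
\cite{Lew} was recently adapted to (\ref{II}) in \cite{LL}, and revisited in
\cite{IL2}.

\medskip

\noindent All proofs of Lewicka's theorem known to us have the same
architecture. A ``stage'' lowers the deficit $A-\cQ(v,w)$ at a controlled cost
in second derivatives. It consists of a mollification and of $lcm(d_*,k)$
corrugations, along which derivatives of high order are estimated by
induction. A second induction, the Nash-Kuiper scheme, then repeats the stage
infinitely often. Our aim is to show that both inductions can be replaced by
one explicit series and one application of a fixed point theorem.

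\subsection{Flexibility for arbitrary $\mathbf{d}$ and $\mathbf{k}$}
The result to be proved is \cite[Theorem 1.1]{Lew}:

\begin{theorem}\label{th_main}
Let $d,k\geq1$ and $\beta\in(0,1]$, and let $\omega\subset\R^d$ be open and
bounded. Suppose that $v\in\cC^1(\bar\omega,\R^k)$, $w\in\cC^1(\bar\omega,\R^d)$
and $A\in\cC^{0,\beta}(\bar\omega,\R^{d\times d}_\sym)$ satisfy
$A-\cQ(v,w)>c\,\Id_d$ on $\bar\omega$, for some $c>0$. Then for each
$\epsilon>0$ and each exponent:
$$0<\alpha<\min\Big\{\frac{\beta}{2},\frac{1}{1+d(d+1)/k}\Big\},$$
one can find $\tilde v\in\cC^{1,\alpha}(\bar\omega,\R^k)$ and
$\tilde w\in\cC^{1,\alpha}(\bar\omega,\R^d)$ with:
$$\|\tilde v-v\|_0\leq\epsilon,\qquad\|\tilde w-w\|_0\leq\epsilon,\qquad
\cQ(\tilde v,\tilde w)=A\quad\mbox{ in }\;\bar\omega.$$
\end{theorem}

\noindent It will follow, by a qualitative approximation and a dilation, from
the next statement. This says that the values of $\cQ$ on $\cC^{1,\alpha}$
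fields fill a whole ball of $\cC^{0,2\alpha}$.

\begin{theorem}\label{th_ball}
Let $0<\alpha<\min\{\frac12,\frac{1}{1+2d_*/k}\}$. There are a constant matrix
$H\in\R^{d\times d}_\sym$ and numbers $\tau,C_0>0$, determined by $d,k,\alpha$,
with the following property. Whenever $v_0\in\cC_c^\infty(\R^d,\R^k)$,
$w_0\in\cC_c^\infty(\R^d,\R^d)$ and $G\in\cC^0(\R^d,\R^{d\times d}_\sym)$ obey:
\begin{equation}\label{small}
\|\nabla^2v_0\|_2\leq\tau,\qquad\|G\|_0+[G]_{2\alpha}\leq\frac12,
\end{equation}
there exist $\hat v\in\cC^{1,\alpha}(\R^d,\R^k)$ and
$\hat w\in\cC^{1,\alpha}(\R^d,\R^d)$ such that:
\begin{equation}\label{ball}
\cQ(\hat v,\hat w)=\cQ(v_0,w_0)+H+G,\qquad
\|\hat v-v_0\|_0+\|\hat w-w_0\|_0\leq C_0(1+\|\nabla v_0\|_0).
\end{equation}
\end{theorem}

\noindent Here is the idea. We look for $\hat v$ in the form of a Weierstrass
series:
$$\hat v=v_0+\sum_{n=1}^\infty\frac{2a_n(x)}{\lambda_n}
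\sin\big(\lambda_n\langle x,\eta_n\rangle\big)E_n,\qquad\lambda_n=b^n,$$
where $\eta_n$ runs cyclically through $d_*$ directions in $\R^d$, and $E_n$
through the standard basis of $\R^k$. Given a field $F\in\cC^{0,2\alpha}$, we
take $a_n^2$ to be a constant plus a Littlewood-Paley piece of one coordinate
of $F$, so that $\sum_na_n^2\eta_n\otimes\eta_n=H+F$. With the matching
$\hat w$, the series then adds $H+F+\cR(F)$ to $\cQ(v_0,w_0)$. The remainder
$\cR(F)$ is again a lacunary series, and it is small in the same space
$\cC^{0,2\alpha}$ in which $F$ was taken. No derivative is lost, so we may
solve $F+\cR(F)=G$ by a fixed point theorem.

The exponent comes from comparing two factors. Each direction is used once in
$d_*$ terms, which costs $b^{2\alpha d_*}$ in the size of $a_n^2$. Each
component of $v$ is used once in $k$ terms, which gains $b^{-k(1-\alpha)}$ in
the interaction between corrugations. The gain prevails exactly when
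$\alpha<\frac{1}{1+2d_*/k}$.

\medskip

\noindent Several ingredients are borrowed. The corrugation is Kuiper's, in
the form given for (\ref{VK}) in \cite{LP}. Cycling through directions and
codimensions at the same time, and using that a corrugation interacts only with
its own component of $v$, is the central idea of \cite{Lew}. Absorbing errors
into the amplitudes goes back to K\"all\'en \cite{Kallen}, and is done within a
single stage in \cite{DI, Lew, CHI, CHIL}. Keeping a constant matrix in reserve
is also customary, see for instance \cite{LL, IL2}. What we have not found in
the literature is the treatment of all scales at once, as one fixed point
equation. It removes the two inductions, the commutator estimate, the bounds on
derivatives of arbitrary order, and the lemmas on positive decompositions into
primitive matrices. Beyond calculus and the Arzel\`a-Ascoli theorem, only
Theorem \ref{th_ST} below is used without proof.

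\subsection{Smoother data and the borderline exponent}
When $\beta<1$, our proof applies verbatim to $\alpha=\beta/2$, provided that
$\alpha<\frac{1}{1+2d_*/k}$. Passing to second differences covers
differentiable data as well. This extension is not needed for Theorem
\ref{th_main}.

\begin{theorem}\label{th_ext}
Let $\beta\in(0,2]$, where for $\beta>1$ the regularity assumed of $A$ is
$\cC^{1,\beta-1}(\bar\omega,\R^{d\times d}_\sym)$. Then the conclusion of
Theorem \ref{th_main} holds whenever $0<\alpha\leq\frac\beta2$ and
$\alpha<\frac{1}{1+d(d+1)/k}$.
\end{theorem}

\subsection{Organization of the paper and notation}
Section \ref{sec_step} contains the corrugation formula and two elementary
lemmas. Theorem \ref{th_ball} is proved in section \ref{sec_ball}, Theorem
\ref{th_main} in section \ref{sec_main}, and Theorem \ref{th_ext} in section
\ref{sec_ext}.

\medskip

\noindent As in \cite{Lew}, fields of a given class on $\bar\omega$ are
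restrictions of fields of that class on $\R^d$. We write $\|f\|_0$ for the
supremum norm and, for $s\in(0,1)$ and $\lambda\geq1$:
$$[f]_s=\sup_{x\neq y}\frac{|f(x)-f(y)|}{|x-y|^s},\qquad
\|f\|_{m;\lambda}=\sum_{j=0}^m\frac{\|\nabla^jf\|_0}{\lambda^j},\qquad
\|f\|_m=\|f\|_{m;1}.$$
The norm $\|f\|_{m;\lambda}$ is nonincreasing in $\lambda$. We use without
comment that:
$$\|fg\|_{m;\lambda}\leq C\|f\|_{m;\lambda}\|g\|_{m;\lambda},\qquad
\|\nabla f\|_{m;\lambda}\leq C\lambda\|f\|_{m+1;\lambda},$$
and that the sine and cosine of $\lambda\langle x,\eta\rangle$ or
$2\lambda\langle x,\eta\rangle$, with $|\eta|=1$, are bounded in this norm
uniformly in $\lambda$. Only $m\leq4$ occurs. Constants $C$ depend on
$d,k,\alpha$ and on nothing else.

Let $\eta_1,\ldots,\eta_{d_*}$ list the unit vectors
$\frac{e_i+e_j}{|e_i+e_j|}\in\R^d$, $i\leq j$. The matrices
$\eta_n\otimes\eta_n$ span $\R^{d\times d}_\sym$, so they form a basis. Let
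$L_1,\ldots,L_{d_*}$ be the coordinate functionals of this basis. We measure
symmetric matrices in the norm $|F|=\max_n|L_n(F)|$. Finally, $E_1,\ldots,E_k$
is the standard basis of $\R^k$. The sequences $\eta_n$, $L_n$ are extended to
all $n\geq1$ with period $d_*$, and $E_n$ with period $k$.

\section{The corrugation ``step'' and auxiliary statements}\label{sec_step}

We begin with the ``step'' of \cite{LP}.

\begin{lemma}\label{lem_step}
Let $v:\R^d\to\R^k$, $w:\R^d\to\R^d$ and $a:\R^d\to\R$ be smooth, let
$\eta\in\R^d$, $E\in\R^k$ be unit vectors, and let $\lambda>0$. With
$t=\lambda\langle x,\eta\rangle$, put:
\begin{equation}\label{step}
u=\frac{2a}{\lambda}\sin t,\qquad\tilde v=v+uE,\qquad
\tilde w=w-u\nabla\langle v,E\rangle-\frac{a^2}{2\lambda}\sin(2t)\,\eta.
\end{equation}
Then $\cQ(\tilde v,\tilde w)=\cQ(v,w)+a^2\eta\otimes\eta+\cR$, where:
\begin{equation}\label{err}
\cR=-u\nabla^2\langle v,E\rangle+\frac{\sin(2t)}{\lambda}\,a\,\sym(\nabla a\otimes\eta)
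+\frac{2\sin^2t}{\lambda^2}\,\nabla a\otimes\nabla a.
\end{equation}
\end{lemma}
\begin{proof}
The term $\sym(\nabla u\otimes\nabla\langle v,E\rangle)$ appears in both parts
of $\cQ(\tilde v,\tilde w)$, with opposite signs. Therefore:
$$\cQ(\tilde v,\tilde w)-\cQ(v,w)=-u\nabla^2\langle v,E\rangle+
\frac12\nabla u\otimes\nabla u-\sym\nabla\Big(\frac{a^2}{2\lambda}\sin(2t)\,\eta\Big).$$
It remains to insert the two identities:
\begin{align*}
&\frac12\nabla u\otimes\nabla u=a^2\big(1+\cos(2t)\big)\eta\otimes\eta
+\frac{2\sin(2t)}{\lambda}\,a\,\sym(\nabla a\otimes\eta)
+\frac{2\sin^2t}{\lambda^2}\nabla a\otimes\nabla a,\\
&\sym\nabla\Big(\frac{a^2}{2\lambda}\sin(2t)\,\eta\Big)=a^2\cos(2t)\,\eta\otimes\eta
+\frac{\sin(2t)}{\lambda}\,a\,\sym(\nabla a\otimes\eta).\qedhere
\end{align*}
\end{proof}

\noindent Finitely many steps make a positive deficit uniformly small. This is
Nash's argument \cite{Nash}, as used in \cite{LP, Lew}. We need it without any
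bound on derivatives.

\begin{lemma}\label{lem_nash}
Let $v,w$ be of class $\cC^1$ and $A$ continuous on $\bar\omega$, with
$\cD=A-\cQ(v,w)$ positive definite on $\bar\omega$. For each $\epsilon>0$ there
are $v_0\in\cC_c^\infty(\R^d,\R^k)$, $w_0\in\cC_c^\infty(\R^d,\R^d)$ with:
$$|v_0-v|+|w_0-w|+|A-\cQ(v_0,w_0)|<\epsilon\quad\mbox{ on }\;\bar\omega.$$
\end{lemma}
\begin{proof}
After a small perturbation in $\cC^1(\bar\omega)$, we may assume that
$v,w\in\cC_c^\infty(\R^d)$. Take finitely many $\psi_j\in\cC_c^\infty(\R^d)$,
supported in small balls centered at points $x_j\in\bar\omega$, with
$\sum_j\psi_j^2=1$ on $\bar\omega$. By uniform continuity of $\cD$, we can
arrange that $|\cD-\sum_j\psi_j^2\cD(x_j)|<\epsilon/2$ on $\bar\omega$.
Diagonalizing the positive matrices $\cD(x_j)$, we write
$\sum_j\psi_j^2\cD(x_j)$ as a finite sum of terms $a^2\eta\otimes\eta$ with
$a\in\cC_c^\infty(\R^d)$ and $|\eta|=1$. Apply Lemma \ref{lem_step} with $E=E_1$
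to these terms, one after another. At each application the fields stay in
$\cC_c^\infty(\R^d)$, and $\tilde v-v$, $\tilde w-w$, $\cR$ tend to $0$ uniformly
as $\lambda\to\infty$. So it suffices to choose each frequency large enough.
\end{proof}

\noindent The next lemma is the classical bound for lacunary series, see
\cite{Zyg}.

\begin{lemma}\label{lem_lac}
Let $s\in(0,1)$, $b\geq2$ and $\lambda_n=b^n$. If
$\|f_n\|_{1;\lambda_n}\leq\lambda_n^{-s}$ for all $n\geq1$, then
$f=\sum_{n\geq1}f_n$ converges uniformly on $\R^d$, and $\|f\|_0+[f]_s$ is
bounded by a constant independent of $b$ and of the $f_n$.
\end{lemma}
\begin{proof}
We have $\sum_n\|f_n\|_0\leq\sum_n2^{-ns}$. For $h=|x-y|>0$:
$$|f(x)-f(y)|\leq C\sum_{\lambda_nh\leq1}\lambda_n^{1-s}h
+2\sum_{\lambda_nh>1}\lambda_n^{-s}.$$
In both sums the largest term is at most $h^s$. Starting from it, the terms
decrease geometrically, with ratios at most $2^{s-1}$ and $2^{-s}$ respectively.
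\end{proof}

\noindent Fix an even, nonnegative $\phi\in\cC_c^\infty(B(0,1))$ with
$\int\phi=1$, and let $\phi_l=l^{-d}\phi(\cdot/l)$. Since $\int\nabla^m\phi=0$
for $m\geq1$, we have for all $l>0$:
\begin{equation}\label{moll}
\|f-f*\phi_l\|_0\leq l^s[f]_s,\qquad
\|\nabla^m(f*\phi_l)\|_0\leq Cl^{s-m}[f]_s\quad\mbox{ for }\;m=1,2,3.
\end{equation}
Lastly, we recall the Schauder-Tychonoff theorem \cite[Theorem 5.28]{Rudin}:

\begin{theorem}\label{th_ST}
Every continuous map of a nonempty, compact, convex subset of a Hausdorff
locally convex space into itself has a fixed point.
\end{theorem}

\section{The fixed point construction: a proof of Theorem \ref{th_ball}}\label{sec_ball}

\noindent{\bf Proof of Theorem \ref{th_ball}}

Two numbers $K\geq1$ and $b\geq2$ will be chosen in step 3. The constants $C$
do not depend on them. For $n\in\mathbb{Z}$ we set:
$$\lambda_n=b^n,\qquad l_n=\frac{K}{\lambda_n},\qquad
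\delta_n=l_{n-d_*}^{2\alpha}=M^2\lambda_n^{-2\alpha},\quad\mbox{ where }\;
M=(Kb^{d_*})^\alpha\geq1.$$
Note that $l_n^{2\alpha}\leq\delta_n$. We further define:
$$\tau=b^{-k},\qquad H=3\sum_{n=1}^\infty\delta_n\eta_n\otimes\eta_n,\qquad
\cB=\big\{F\in\cC^0(\R^d,\R^{d\times d}_\sym);\;\|F\|_0+[F]_{2\alpha}\leq1\big\}.$$

\smallskip

{\bf 1. (The amplitudes)} Given $F\in\cB$, let $F_n=F*\phi_{l_n}$ for $n\geq1$
and $F_n=0$ for $n\leq0$. By (\ref{moll}), and because $l_n\geq1$ for $n\leq0$,
we have for all $n\in\mathbb{Z}$:
\begin{equation}\label{Fn}
\|F-F_n\|_0\leq l_n^{2\alpha},\qquad
\|\nabla^mF_n\|_0\leq Cl_n^{2\alpha-m}\quad\mbox{ for }\;m=1,2,3.
\end{equation}
In particular $\|F_n-F_{n-d_*}\|_0\leq2\delta_n$. Hence, for $n\geq1$, the formula:
\begin{equation}\label{an}
a_n=\big(3\delta_n+L_n(F_n-F_{n-d_*})\big)^{1/2}
\end{equation}
defines a smooth function with $\delta_n\leq a_n^2\leq5\delta_n$. Since $L_n$ and
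$\eta_n$ have period $d_*$, the following sum telescopes for $N\geq d_*$:
$$\sum_{n=1}^NL_n(F_n-F_{n-d_*})\,\eta_n\otimes\eta_n
=\sum_{n=N-d_*+1}^NL_n(F_n)\,\eta_n\otimes\eta_n.$$
The right hand side tends to $F$ as $N\to\infty$, by (\ref{Fn}). Thus, uniformly
on $\R^d$:
\begin{equation}\label{tele}
\sum_{n=1}^\infty a_n^2\,\eta_n\otimes\eta_n=H+F.
\end{equation}

Let $m=1,2,3$. As $2\alpha-m<0$ and $l_n\leq l_{n-d_*}$, the bounds (\ref{Fn})
give $\|\nabla^m(a_n^2)\|_0\leq Cl_n^{2\alpha-m}$. By the chain rule,
$\nabla^ma_n$ is a combination of products
$a_n^{1-2p}\,\nabla^{m_1}(a_n^2)\cdots\nabla^{m_p}(a_n^2)$, with $p\geq1$,
$m_i\geq1$ and $m_1+\ldots+m_p=m$. Consequently:
$$\|\nabla^ma_n\|_0\leq C\sum_{p=1}^m\delta_n^{1/2}
\Big(\frac{l_n^{2\alpha}}{\delta_n}\Big)^pl_n^{-m}
\leq C\delta_n^{-1/2}l_n^{2\alpha-m}.$$
Since $\lambda_nl_n=K\geq1$, we conclude that
$\|a_n\|_{3;\lambda_n}\leq C\delta_n^{1/2}$ and
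$\|\nabla a_n\|_{2;\lambda_n}\leq C\delta_n^{-1/2}l_n^{2\alpha-1}$. Hence:
\begin{equation}\label{an_bd}
\|a_n\|_{3;\lambda_n}\leq CM\lambda_n^{-\alpha},\qquad
\frac{1}{\lambda_n}\|a_n\|_{3;\lambda_n}\|\nabla a_n\|_{2;\lambda_n}
\leq CK^{2\alpha-1}\lambda_n^{-2\alpha}.
\end{equation}

\smallskip

{\bf 2. (The corrugations and their errors)} For $n\geq1$, let $(v_n,w_n)$ be
obtained from $(v_{n-1},w_{n-1})$ by Lemma \ref{lem_step} with the data
$a_n,\eta_n,E_n,\lambda_n$. Denote by $u_n$ and $\cR_n$ the corresponding fields
in (\ref{step}) and (\ref{err}). Then:
\begin{equation}\label{sum}
v_N=v_0+\sum_{n=1}^Nu_nE_n,\qquad
\cQ(v_N,w_N)=\cQ(v_0,w_0)+\sum_{n=1}^N\big(a_n^2\,\eta_n\otimes\eta_n+\cR_n\big).
\end{equation}
The first bound in (\ref{an_bd}) yields:
\begin{equation}\label{un}
\|u_n\|_{3;\lambda_n}\leq CM\lambda_n^{-1-\alpha}.
\end{equation}
The component $\langle v_{n-1},E_n\rangle$ contains only those $u_j$ with $j<n$
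and $j\equiv n$ modulo $k$, so that $j\leq n-k$. Using (\ref{small}), the
inequality $\tau\leq\lambda_{n-k}^{1-\alpha}$ and (\ref{un}), and summing a
geometric series, we get:
\begin{equation}\label{hess}
\|\nabla^2\langle v_{n-1},E_n\rangle\|_{1;\lambda_n}\leq
C\tau+C\sum_{1\leq j\leq n-k}\lambda_j^2\|u_j\|_{3;\lambda_j}
\leq CM\lambda_{n-k}^{1-\alpha}.
\end{equation}
We bound the first term in (\ref{err}) by (\ref{un}) and (\ref{hess}). The other
two are covered by the second bound in (\ref{an_bd}), because
$\|\nabla a_n\|_{1;\lambda_n}\leq C\lambda_n\|a_n\|_{3;\lambda_n}$. Altogether:
\begin{equation}\label{Rn}
\begin{split}
\|\cR_n\|_{1;\lambda_n}&\leq C\big(M^2\lambda_n^{-1-\alpha}\lambda_{n-k}^{1-\alpha}
+K^{2\alpha-1}\lambda_n^{-2\alpha}\big)\\
&=C\big(K^{2\alpha}b^{2\alpha d_*-k(1-\alpha)}+K^{2\alpha-1}\big)\lambda_n^{-2\alpha}.
\end{split}
\end{equation}

\smallskip

{\bf 3. (The fixed point)} The two assumptions on $\alpha$ say precisely that:
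$$2\alpha-1<0\qquad\mbox{ and }\qquad2\alpha d_*-k(1-\alpha)<0.$$
So the coefficient of $\lambda_n^{-2\alpha}$ in (\ref{Rn}) can be made as small
as we wish, by taking first $K$ and then $b$ large. By Lemma \ref{lem_lac} with
$s=2\alpha$, we may therefore fix $K$ and $b$, in terms of $d,k,\alpha$ alone,
so that $\cR(F)\doteq\sum_{n\geq1}\cR_n$ satisfies:
$$\|\cR(F)\|_0+[\cR(F)]_{2\alpha}\leq\frac12\quad\mbox{ for all }\;F\in\cB.$$
In view of (\ref{small}), the map $F\mapsto G-\cR(F)$ sends $\cB$ into itself.

Equip $\cC^0(\R^d,\R^{d\times d}_\sym)$ with the metrizable, locally convex
topology of locally uniform convergence. The set $\cB$ is convex and closed, and
it is compact by the Arzel\`a-Ascoli theorem. If a sequence converges in $\cB$,
then for each fixed $n$ its mollifications converge locally uniformly with all
derivatives. The same is then true of $a_n$ (recall that $a_n^2\geq\delta_n>0$),
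of $u_n$ and of $\cR_n$. By (\ref{Rn}), the series $\sum_n\cR_n$ converges
uniformly in $x\in\R^d$ and $F\in\cB$. Hence $\cR$ is continuous on $\cB$, and
Theorem \ref{th_ST} provides $F\in\cB$ with:
\begin{equation}\label{fix}
F+\cR(F)=G.
\end{equation}

\smallskip

{\bf 4. (Passing to the limit)} Consider the fields $v_n,w_n$ built from this
$F$. Now that $K$ and $b$ are fixed, $M$ may be absorbed into $C$. By
(\ref{small}) and (\ref{un}):
$$\|\nabla v_{n-1}\|_{2;\lambda_n}\leq\|\nabla v_0\|_2+
C\sum_{1\leq j<n}\lambda_j\|u_j\|_{3;\lambda_j}\leq C(1+\|\nabla v_0\|_0).$$
Together with (\ref{step}), (\ref{an_bd}) and (\ref{un}), this gives:
\begin{equation}\label{incr}
\|v_n-v_{n-1}\|_{2;\lambda_n}+\|w_n-w_{n-1}\|_{2;\lambda_n}\leq
C(1+\|\nabla v_0\|_0)\lambda_n^{-1-\alpha}.
\end{equation}
Thus $(v_n,w_n)$ converges in the norm $\|\cdot\|_1$ to a pair $(\hat v,\hat w)$
that obeys the bound in (\ref{ball}). Lemma \ref{lem_lac} with $s=\alpha$,
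applied to the gradients of the increments, shows that $\hat v$ and $\hat w$ are
of class $\cC^{1,\alpha}$. Letting $N\to\infty$ in (\ref{sum}), and using
(\ref{tele}) and (\ref{fix}), we arrive at:
$$\cQ(\hat v,\hat w)=\cQ(v_0,w_0)+H+F+\cR(F)=\cQ(v_0,w_0)+H+G.$$
This establishes (\ref{ball}).\qed

\section{A proof of Theorem \ref{th_main}}\label{sec_main}

\noindent{\bf Proof of Theorem \ref{th_main}}

Since $\alpha<\beta/2\leq1/2$, Theorem \ref{th_ball} is applicable. Let
$H,\tau,C_0$ be as there.

\smallskip

{\bf 1. (Making the deficit small)} Choose $\rho\in(0,1)$ so that
$A-\rho H-\cQ(v,w)$ is positive definite on $\bar\omega$. Lemma \ref{lem_nash},
applied to $A-\rho H$, gives $v_0,w_0\in\cC_c^\infty(\R^d)$ such that on
$\bar\omega$:
$$|v_0-v|+|w_0-w|<\frac\epsilon2,\qquad|A-\rho H-\cQ(v_0,w_0)|<\frac\rho4.$$
The second inequality persists on an open neighbourhood $U$ of $\bar\omega$. Take
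$\chi\in\cC_c^\infty(U,[0,1])$ equal to $1$ on $\bar\omega$, and set:
$$G=\frac{\chi}{\rho}\big(A-\rho H-\cQ(v_0,w_0)\big).$$
Then $\|G\|_0\leq1/4$. Also $[G]_{2\alpha}<\infty$, because $2\alpha\leq\beta$.

\smallskip

{\bf 2. (Dilation)} For $r>0$ define:
$$v^r(y)=\frac{v_0(ry)}{r\sqrt\rho},\qquad w^r(y)=\frac{w_0(ry)}{r\rho},\qquad
G^r(y)=G(ry),$$
so that $\rho\,\cQ(v^r,w^r)(y)=\cQ(v_0,w_0)(ry)$. As $r\to0$, we have
$\|\nabla^2v^r\|_2\to0$ and $[G^r]_{2\alpha}=r^{2\alpha}[G]_{2\alpha}\to0$, while
$\|G^r\|_0$ and $\|\nabla v^r\|_0$ do not change. Hence $(v^r,w^r,G^r)$ satisfies
(\ref{small}) for all small $r$. Let $(\hat v,\hat w)$ be the pair given by
Theorem \ref{th_ball}, and put:
$$\tilde v(x)=r\sqrt\rho\;\hat v(x/r),\qquad\tilde w(x)=r\rho\;\hat w(x/r).$$
These fields are of class $\cC^{1,\alpha}$ on $\R^d$, and (\ref{ball}) becomes:
\begin{align*}
&\cQ(\tilde v,\tilde w)=\cQ(v_0,w_0)+\rho H+\rho G=A\quad\mbox{ on }\;\bar\omega,\\
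&\|\tilde v-v_0\|_0+\|\tilde w-w_0\|_0\leq C_0\,r\big(1+\|\nabla v_0\|_0\big).
\end{align*}
For $r$ small the last quantity is below $\epsilon/2$, and the theorem
follows.\qed

\section{Smoother data: a proof of Theorem \ref{th_ext}}\label{sec_ext}

For $s\in(0,2)$, consider the seminorm built on second differences:
$$[f]_s^*=\sup_{x,\;h\neq0}\frac{|f(x+h)+f(x-h)-2f(x)|}{|h|^s}.$$
We show that Theorem \ref{th_ball} holds for all
$0<\alpha<\frac{1}{1+2d_*/k}$, once $[\cdot]_{2\alpha}$ is replaced by
$[\cdot]^*_{2\alpha}$. We make this replacement in the definition of $\cB$, and
keep the other notation of section \ref{sec_ball}. We will use Landau's
inequality $\|\nabla f\|_0^2\leq C\|f\|_0\|\nabla^2f\|_0$ on $\R^d$, which follows
from Taylor's formula.

\medskip

\noindent{\bf Proof of Theorem \ref{th_ext}}

{\bf 1. (The auxiliary bounds)} The kernels $\phi$, $\nabla^2\phi$,
$\nabla^4\phi$ are even, and the last two have zero mean. Therefore
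(\ref{moll}) holds with $[f]_s^*$ for $m=2,4$, and then for $m=3$ by Landau's
inequality. So (\ref{Fn}) is valid with $m=2,3,4$. The set $\cB$ is still
equicontinuous, and hence compact, because $\|F-F*\phi_l\|_0\leq l^{2\alpha}$ and
$\|\nabla(F*\phi_l)\|_0\leq C/l$ for all $F\in\cB$, $l>0$.

Lemma \ref{lem_lac} holds for $s\in(0,2)$ and $[f]_s^*$, under the assumption
$\|f_n\|_{2;\lambda_n}\leq\lambda_n^{-s}$. Indeed, the second difference of $f_n$
is then at most $C\lambda_n^{-s}\min\{1,\lambda_n^2|h|^2\}$, and the sum is split
as before.

\smallskip

{\bf 2. (The amplitudes)} Define $a_n$ by (\ref{an}). We still have
$\delta_n\leq a_n^2\leq5\delta_n$ and (\ref{tele}), and now
$\|\nabla^m(a_n^2)\|_0\leq Cl_n^{2\alpha-m}$ for $m=2,3,4$. With Landau's
inequality for $m=1$, and with $l_n^\alpha\leq\delta_n^{1/2}$, it follows that
$\|\nabla^m(a_n^2)\|_0\leq C\delta_n^{1/2}l_n^{\alpha-m}$ for $m=1,\ldots,4$. For
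these $m$, the chain rule gives:
$$\|\nabla^ma_n\|_0\leq C\sum_{p=1}^m\delta_n^{1/2}
\Big(\frac{l_n^\alpha}{\delta_n^{1/2}}\Big)^pl_n^{-m}\leq Cl_n^{\alpha-m}.$$
In place of (\ref{an_bd}), we obtain:
\begin{equation}\label{an_bd2}
\|a_n\|_{4;\lambda_n}\leq CM\lambda_n^{-\alpha},\qquad
\frac{\|\nabla a_n\|_{2;\lambda_n}^2+\|\nabla^2(a_n^2)\|_{2;\lambda_n}}{\lambda_n^2}
\leq CK^{2\alpha-2}\lambda_n^{-2\alpha}.
\end{equation}

\smallskip

{\bf 3. (The corrugations)} As in \cite[Lemma 2.1]{Lew}, we add to $\tilde w$ in
(\ref{step}) the field $\frac{\cos(2t)}{4\lambda^2}\nabla(a^2)$. Its symmetric
gradient cancels the middle term of (\ref{err}), and leaves:
$$\cR=-u\nabla^2\langle v,E\rangle+\frac{\cos(2t)}{4\lambda^2}\nabla^2(a^2)
+\frac{2\sin^2t}{\lambda^2}\nabla a\otimes\nabla a.$$
By (\ref{an_bd2}), the bounds (\ref{un}) and (\ref{hess}) hold in the norms
$\|\cdot\|_{4;\lambda_n}$ and $\|\cdot\|_{2;\lambda_n}$, respectively. Hence
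(\ref{Rn}) is replaced by:
$$\|\cR_n\|_{2;\lambda_n}\leq
C\big(K^{2\alpha}b^{2\alpha d_*-k(1-\alpha)}+K^{2\alpha-2}\big)\lambda_n^{-2\alpha}.$$

\smallskip

{\bf 4. (Conclusion)} Since $2\alpha-2<0$, the choice of $K,b$ and the fixed
point argument go through as in section \ref{sec_ball}. Once $K,b$ are fixed, the
new term in $w_n-w_{n-1}$ has $\|\cdot\|_{2;\lambda_n}$ norm at most
$C\lambda_n^{-1}\|a_n\|^2_{3;\lambda_n}\leq C\lambda_n^{-1-2\alpha}$. So
(\ref{incr}) and the passage to the limit are unaffected, which proves the
announced version of Theorem \ref{th_ball}.

Finally, the second differences of the field $G$ in section \ref{sec_main} are
bounded by a multiple of $\min\{1,|h|^\beta\}\leq|h|^{2\alpha}$. Thus
$[G]^*_{2\alpha}<\infty$ and $[G^r]^*_{2\alpha}=r^{2\alpha}[G]^*_{2\alpha}$, and
the argument of that section applies unchanged.\qed

\end{document}
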